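# Weak Chaos and the Melting Thresholds of a Confined Microplasma

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the Hamiltonian dynamics of $N$ ions with Coulomb interactions in a prolate Penning trap. For $N=5$ and trap parameter $\gamma=0.07$, earlier simulations placed both weak chaos and a "melting transition" in the energy window $2<E<2.5$, above the crystal energy $E_0=1.892$. We prove that the two phenomena are distinct and locate each of them. For every $N\ge3$ and all but finitely many sufficiently prolate traps, exponential instability begins at $E_0$ itself, with Lyapunov exponents $\lambda_1=\lambda_2\propto E-E_0$ and an explicit coefficient. For $N=5$ this order is sharp. The instability comes from the polarizations of the transverse modes, which move as coupled classical spins. For $N=5$, $\gamma=0.07$, the spin system contains a Smale horseshoe, which the microplasma follows for a number of Lyapunov times that diverges as $E\to E_0$. The ions, on the other hand, start to change places only at two sharp thresholds, which lie in $(2.310,2.321)$ for the inner pairs and in $(2.348,2.355)$ for the outer pairs. We obtain such bounds, and their asymptotics, for every $N$.

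## 1 Introduction

Small Hamiltonian systems have no singularities in their thermodynamic functions, so their changes of state are often diagnosed dynamically, by means of chaos indicators. An indicator, however, examines one orbit for a finite time. It cannot show that chaos is absent from an energy level, or that a chaotic state has lost its spatial order.

The purpose of this paper is to treat both questions analytically for the microplasma whose Lyapunov exponents were computed by Gaspard [1]. Antonopoulos, Basios and Bountis [2] studied its melting with the Smaller Alignment Index (SALI), and later with $q$-Gaussian statistics [3]. They identified melting with a passage from order, through weak chaos, to strong chaos.

Related questions have been considered for ions in radio-frequency traps. Nonlinear mode couplings in ion chains were studied in [4, 5, 6], and the melting of planar crystals was simulated in [7]. The work closest to our treatment of melting is that of Rüffert et al. [8]. They estimate the reordering barrier of a chain by the least energy at which two ions share an axial coordinate, and give its exact value for $N=2$. Their simulations show that inner pairs hop more easily, and suggest that the two-ion formula persists for larger $N$ with a different additive constant. We prove the latter statement asymptotically, with explicit error bounds.

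Several of our tools come from elsewhere. Couplings between doubly degenerate vibrations are familiar from linear molecules [9]. Non-integrable resonant normal forms go back to Duistermaat [10], and chaos in three-spin clusters has been studied numerically [11]. Perturbed rigid-body separatrices were treated in [12], and the detection of homoclinic orbits by a linear scattering problem is due to Lerman [13] and Grotta Ragazzo [14]. Our scattering problem turns out to be the Allen–Eberly model [15, 16]. To our knowledge, the low-energy instability of the ion chain and the horseshoe found here are new.

We proceed as follows. Sec. 2 describes the model and the earlier findings, and Sec. 3 derives the spin system. Lyapunov exponents are calculated in Sec. 4, weak chaos is established in Sec. 5, and the melting thresholds are obtained in Sec. 6. Sec. 7 contains our conclusions. No simulations are used: the numerical values we derive are evaluations of the displayed formulas.

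## 2 The model and earlier findings

In the Larmor frame, the microplasma of [1, 2] has the Hamiltonian

$$
H=\frac12\sum_i|\mathbf P_i|^2+V,\qquad V=\frac12\sum_i\left(z_i^2+\alpha|\rho_i|^2\right)+\sum_{i<j}\frac1{r_{ij}},\qquad \alpha=\frac1{4\gamma^2}-\frac12. \tag{1}
$$

Here $(\rho_i,z_i)\in\mathbb R^2\times\mathbb R$ is the position of the $i$th ion, and $\gamma$ is the ratio of the axial to the cyclotron frequency. We have multiplied the lengths of [2] by $\gamma^{2/3}$ and the times by $\gamma$. A value $h$ of (1) thus corresponds to the energy $E=\gamma^{2/3}h$ of [2]. As there, the total angular momentum is $L_Z=0$.

For $N=5$ and $\gamma=0.07$, i.e. $\alpha=4951/98$, the orbit followed in [2] at $E=1.9$ appeared regular. A stair-like decay of SALI was seen for $2<E<2.3$, and the system was described as melted at $E=2.283$. The transition as a whole was assigned to $2<E<2.5$.

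### 2.1 The crystal and its modes

On the axis, $V$ is strictly convex in the region $z_1<\dots<z_N$. Let $u$ be its minimum point, and put

$$
d_{ij}=|u_i-u_j|,\qquad (Mf)_i=\sum_{j\ne i}\frac{f_i-f_j}{d_{ij}^3}.
$$

Force balance reads $Mu=u$. Hence $U:=|u|^2=\sum_{i<j}d_{ij}^{-1}$, and the crystal energy is $h_0=3U/2$. Let $e^0,\dots,e^{N-1}$ be orthonormal eigenvectors of $M$, with eigenvalues $0=\nu_0<\nu_1\le\dots\le\nu_{N-1}$. The axial frequencies and the doubly degenerate transverse frequencies are [4]

$$
\Omega_k=\sqrt{1+2\nu_k},\qquad \omega_k=\sqrt{\alpha-\nu_k}.
$$

The modes $k=0$ describe the centre of mass, which decouples exactly. We assume throughout that

$$
N\ge3,\qquad \alpha\ge3\nu_{N-1}. \tag{2}
$$

For $N=5$ this includes all $\gamma\le0.114$.

**Lemma 1.** *The eigenvalues $\nu_1$ and $\nu_2$ are simple, and $\nu_1=1$, $e^1=u/\sqrt U$.*

*Proof.* Consider $-M$ modulo constants, with the increments $f_{l+1}-f_l$ as coordinates. The basis vectors are the steps $f=\mathbf 1_{\{i>m\}}$. For these, $(-Mf)_i$ equals $\sum_{j>m}d_{ij}^{-3}$ if $i\le m$, and $-\sum_{j\le m}d_{ij}^{-3}$ if $i>m$. Both expressions increase with $i$, so all off-diagonal entries are positive. By the Perron–Frobenius theorem, the top eigenvalue is simple and is the only one with a positive eigenvector. Since $u$ is increasing, this eigenvalue is $-1$.

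Next, work modulo affine functions of $u_i$, with the jumps of slope as coordinates. The basis vectors are $f_i=(u_i-u_m)_+$, $1<m<N$. For $i\le m$,

$$(-Mf)_i=\sum_{j>m}\frac{u_j-u_m}{(u_j-u_i)^3}$$

is strictly convex in $u_i$. The equivalent vector $(u_m-u_i)_+$ gives the same conclusion for $i\ge m$. The off-diagonal entries are again positive, so $\nu_2$ is simple. ∎

**Lemma 2.** *For $d>0$, $\zeta\ge0$ and $\xi\in\mathbb R^2$,*

$$
\frac1{\sqrt{\zeta^2+|\xi|^2}}\ge\frac2d-\frac{\zeta}{d^2}-\frac{32}{27}\frac{|\xi|^2}{d^3}. \tag{3}
$$

*Proof.* Scale to $d=1$ and fix $r^2=\zeta^2+|\xi|^2$. The function $r^{-1}+\zeta+\frac{32}{27}(r^2-\zeta^2)$ is concave on $0\le\zeta\le r$. Its end values $r^{-1}+\frac{32}{27}r^2$ and $r^{-1}+r$ are at least $2$, by the arithmetic–geometric mean inequality. ∎

Summing (3) over all pairs, for $z_1\le\dots\le z_N$, gives

$$V\ge h_0+\tfrac12|z-u|^2+\tfrac12\left(\alpha-\tfrac{64}{27}\nu_{N-1}\right)|\rho|^2 .$$

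So the crystal is the ground state, and every orbit of energy $h$ stays within $O(\sqrt{h-h_0})$ of it, up to a relabelling of the ions.

## 3 Reduction to a system of classical spins

### 3.1 The normal form

We set the centre of mass aside and write $\rho_i=\sum_ke^k_iQ_k$ and $z=u+\sum_m\zeta_me^m$. The transverse amplitudes and their circular components are

$$
a_k=\frac{\omega_kQ_k+i\dot Q_k}{\sqrt{2\omega_k}}\in\mathbb C^2,\qquad a_k^\pm=\frac{a_k^x\mp ia_k^y}{\sqrt2}.
$$

The quadratic part of $H$ is $H_2=\sum_k\omega_k|a_k|^2+H_{\rm ax}$, where $H_{\rm ax}$ is the harmonic axial energy. A rotation $R_\theta$ about the axis multiplies $a_k^\pm$ by $e^{\mp i\theta}$.

Let $\bar\omega_j$ be the distinct values among $\omega_1,\dots,\omega_{N-1}$. For $r\ge4$, we say that condition $(\mathrm R_r)$ holds if

$$
\sum_jn_j\bar\omega_j+\sum_{k\ge1}m_k\Omega_k\ne0
$$

for all integer vectors with $n\ne0$, $\sum n_j$ even and $|n|_1+|m|_1\le r$. The left side is an algebraic function of $\alpha$. It is not identically zero, since its derivative is unbounded at the largest branch point present. Thus $(\mathrm R_r)$ fails for only finitely many $\alpha$.

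We put $H$ in Birkhoff normal form to order $r$, by an analytic canonical transformation that commutes with rotations and preserves $L_Z$. After scaling the amplitudes by $\epsilon$, the Hamiltonian is

$$
H_\epsilon=H_2+\epsilon Z_3+\epsilon^2Z_4+\dots+\epsilon^{r-2}Z_r+O(\epsilon^{r-1}). \tag{4}
$$

The remainder estimate holds, with derivatives, on bounded sets. Each $Z_j$ commutes with $H_2$ and is even in the transverse variables. By $(\mathrm R_r)$, it commutes with the sum of $|a_k|^2$ over each eigenspace of $M$, and hence with $H_{\rm ax}$. In particular, $Z_3$ contains only axial variables.

Let $\ell=2$, or let $\ell=3$ if $\nu_3$ is simple. Every $Z_j$ commutes with the positive quadratic form

$$\eta^2=H_{\rm ax}+\sum_{k>\ell}|a_k|^2 ,$$

and so has no term linear in the variables of this form. The subspace $\eta=0$ is therefore invariant for the truncated normal form.

### 3.2 The spin Hamiltonian

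The polarization of mode $k$ is described by its Stokes vector $S_k=(X_k,Y_k,W_k)$, where

$$
X_k+iY_k=\overline{a_k^+}\,a_k^-,\qquad W_k=\tfrac12\left(|a_k^+|^2-|a_k^-|^2\right),\qquad J_k=|S_k|=\tfrac12|a_k|^2 .
$$

These vectors have the Poisson brackets of spins. A Hamiltonian $K$ gives $\dot S_k=\nabla_kK\times S_k$, and the angular momentum is $2\sum W_k$.

Writing $\Delta f=f_j-f_i$, we define

$$
g_{kl}=\sum_{i<j}\frac{(\Delta e^k\Delta e^l)^2}{d_{ij}^5},\qquad f_{klm}=\sum_{i<j}\frac{\Delta e^k\Delta e^l\Delta e^m}{d_{ij}^4},
$$

$$
G^\pm_{kl}=\frac3{2\omega_k\omega_l}\left[g_{kl}+3\sum_{m\ge1}\frac{f_{klm}^2}{(\omega_k\pm\omega_l)^2-\Omega_m^2}\right], \tag{5}
$$

and $A_{kl}=G_{kl}^-+G_{kl}^+$, $B_{kl}=G_{kl}^--G_{kl}^+$, $D_k=G_{kk}^+$.

**Lemma 3.** *Assume $(\mathrm R_4)$. On $\eta=0$, the term $Z_4$ is the sum of a function of the $J_k$ and*

$$
K=-\frac12\sum_{k\le\ell}D_kW_k^2+\sum_{k<l\le\ell}\left[A_{kl}(X_kX_l+Y_kY_l)+B_{kl}W_kW_l\right]. \tag{6}
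$$

*Proof.* The terms of $V$ that contribute are $\frac38\sum d_{ij}^{-5}|\Delta\rho|^4$ and $\sum_m\zeta_m\Phi_m$, where $\Phi_m=\frac32\sum d_{ij}^{-4}\Delta e^m|\Delta\rho|^2$. Let $\partial_t$ and $\langle\cdot\rangle$ denote the derivative and the average along the flow of $H_2$.

In the generating function that removes $\zeta_m\Phi_m$, the coefficient of the momentum conjugate to $\zeta_m$ is $-(\partial_t^2+\Omega_m^2)^{-1}\Phi_m$. All other second-order brackets vanish with the axial variables. Hence, on $\eta=0$,

$$
Z_4=\frac38\sum_{i<j}\frac{\langle|\Delta\rho|^4\rangle}{d_{ij}^5}-\frac12\sum_m\left\langle\Phi_m(\partial_t^2+\Omega_m^2)^{-1}\Phi_m\right\rangle .
$$

Now $Q_k\cdot Q_l=(a_k\cdot a_l+a_k\cdot\bar a_l+\text{c.c.})/(2\sqrt{\omega_k\omega_l})$. The frequencies $0$, $\pm2\omega_k$ and $\pm(\omega_k\pm\omega_l)$, $k<l$, are distinct by $(\mathrm R_4)$. The zero frequency contributes a function of the $J_k$, and the others contribute

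$$
\frac18\sum_kG^+_{kk}|a_k\cdot a_k|^2+\frac12\sum_{k<l}\left(G^+_{kl}|a_k\cdot a_l|^2+G^-_{kl}|a_k\cdot\bar a_l|^2\right).
$$

Finally, $|a_k\cdot\bar a_l|^2=2(J_kJ_l+X_kX_l+Y_kY_l+W_kW_l)$, while $|a_k\cdot a_l|^2$ is the same expression with $-W_kW_l$. ∎

Since $\Delta e^1=d_{ij}/\sqrt U$, we have $g_{1l}=\nu_l/U$ and, as noted in [4], $f_{1lm}=\nu_l\delta_{lm}/\sqrt U$. Substitution in (5) gives

$$
D_1=\frac6{U(4\omega_1^2-3)},\qquad A_{1l}=\frac{6\nu_l(\nu_l+2)\,\omega_1}{U\Pi_l\,\omega_l},\qquad B_{1l}=-\frac{18\nu_l^2}{U\Pi_l}, \tag{7}
$$

where

$$\Pi_l=4\Omega_l^2\omega_1^2-9\nu_l^2=4\Omega_l^2\omega_l^2-(\nu_l+2)^2 .$$

By (2), $\omega_l^2\ge2\nu_{N-1}$. Thus $\Pi_l>0$ and $A_{1l}>0$, and all denominators in $G^+_{kl}$ are positive.

### 3.3 The constants for five ions

For $N=5$ the equilibrium positions are $0$, $\pm0.822101$ and $\pm1.742903$. The residual force at these values has norm below $10^{-5}$. This also bounds their error, because the axial Hessian is at least the identity. We get $U=7.4271$ and $E_0=1.8922$.

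On odd vectors $M$ has trace $5.1661$. On even vectors it acts on $(f_1-f_2,f_2-f_3)$ by the matrix with rows $(2.8691,-1.6109)$ and $(-0.9624,5.7772)$. Hence

$$(\nu_1,\dots,\nu_4)=(1,\ 2.4089,\ 4.1661,\ 6.2374).$$

The pairs with $\Delta e^2\neq0$ are the following four and their mirror images.

| pair | $d_{ij}$ | $\Delta e^2$ | $\Delta e^3$ | $\Delta e^4$ |
|---|---|---|---|---|
| 1, 2 | 0.92080 | −0.81817 | 0.94119 | −0.57498 |
| 2, 3 | 0.82210 | −0.23376 | −0.63953 | 1.20223 |
| 1, 3 | 1.74290 | −1.05193 | 0.30166 | 0.62725 |
| 1, 4 | 2.56500 | −0.81817 | −0.33788 | −0.57498 |

These give $g_{22}=1.5301$, $g_{23}=1.9246$, $f_{221}=0.8839$, $f_{223}=f_{232}=1.6617$ and $f_{234}=1.9683$. The other $f_{22m}$ and $f_{23m}$ vanish by parity or orthogonality. At $\gamma=0.07$,

$$\omega_k=7.0371,\ 6.9362,\ 6.8084,\ 6.6545,\qquad \Omega_k=1.732,\ 2.412,\ 3.055,\ 3.671 .$$

The six differences of the $\omega_k$ are distinct and smaller than $0.39$, and their pairwise sums exceed $13$. Nontrivial combinations of at most two axial frequencies have modulus between $0.61$ and $7.35$. Therefore $(\mathrm R_4)$ holds. Moreover,

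$$
\Omega_k+\Omega_l\ne\Omega_m\qquad(k,l,m\ge1), \tag{8}
$$

a condition that does not depend on $\gamma$. From (5) and (7) we find, in units of $10^{-3}$:

| $D_1$ | $D_2$ | $A_{12}$ | $B_{12}$ | $A_{13}$ | $B_{13}$ | $A_{23}$ | $B_{23}$ |
|---|---|---|---|---|---|---|---|
| 4.14 | 49.50 | 7.91 | −12.78 | 12.67 | −24.86 | 53.02 | −76.32 |

## 4 Lyapunov exponents near the crystal energy

We first show that instability has no energy threshold. The unstable motions consist of modes 1 and 2, circularly polarized in opposite senses. In this section we write $A=A_{12}$, $B=B_{12}$ and set

$$
J_1=D_2+B,\qquad J_2=-(D_1+B),\qquad c_*=\frac{A\sqrt{J_1J_2}}{2\left(\omega_1J_1+\omega_2J_2+\sqrt\alpha\,|J_1-J_2|\right)}. \tag{9}
$$

**Theorem 1.** *Assume (2) and $(\mathrm R_4)$. Then $J_1,J_2,c_*>0$, and the following hold for all sufficiently small $h-h_0>0$.*

*(a) The level $H=h$, $L_Z=0$ contains an orbit, periodic in a rotating frame, whose two largest Lyapunov exponents are*

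$$\lambda_1=\lambda_2=(c_*+o(1))(h-h_0).$$

*(b) If (8) holds, as it does for $N=5$, every orbit on this level has $\lambda_1\le C(h-h_0)$, with $C$ independent of $h$ and of the orbit.*

*Proof. Signs.* Write $\nu=\nu_2>1$. By (7), $J_2>0$ follows from

$$3\nu^2(4\omega_1^2-3)-\Pi_2=4\omega_1^2(3\nu+1)(\nu-1)>0 .$$

The Cauchy–Schwarz inequality gives $g_{22}\ge g_{12}^2/g_{11}=\nu^2/U$. Keeping only $m=1$ in (5), we obtain $D_2\ge6\nu^2/[U(4\omega_2^2-3)]$. So $J_1>0$ follows from

$$\Pi_2-3(4\omega_2^2-3)=(\nu-1)(8\omega_2^2-\nu-5)>0 .$$

*The truncated system.* Take $r=4$, $\ell=2$, and drop the remainder in (4). The spins $S_1=(0,0,J_1)$, $S_2=(0,0,-J_2)$ are in equilibrium. Only $a_1^+$ and $a_2^-$ are excited, and they rotate with frequencies $\omega_k+O(\epsilon^2)$. If $\varphi_t$ denotes the flow, this state is fixed by $R_{-\theta}\varphi_T$, with

$$T=T_0+O(\epsilon^2),\qquad \theta=\omega_1T_0+O(\epsilon^2),\qquad T_0=\frac{2\pi}{\omega_1+\omega_2}.$$

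The choice (9) makes $\partial K/\partial W_1$ and $\partial K/\partial W_2$ equal, say to $F$. The linearized equations for $\xi_k=X_k+iY_k$ are then

$$
\dot\xi_1=i\epsilon^2(F\xi_1-AJ_1\xi_2),\qquad \dot\xi_2=i\epsilon^2(F\xi_2+AJ_2\xi_1).
$$

They give four Floquet multipliers, two with each of the moduli $\exp(\pm\epsilon^2TA\sqrt{J_1J_2})$. As $\epsilon\to0$, these tend to $e^{\pm2i\omega_1T_0}$, which are not real because $\omega_2<\omega_1<3\omega_2$.

All other multipliers have modulus one. Indeed, the linearized flow is a shear in $(a_1^+,a_2^-)$, and it conserves $\eta^2$ in the remaining variables.

*The full system.* Fix the initial values $a_1^+=\sqrt{2J_1}$ and $a_2^-=\sqrt{2J_2}$, and let $v$ collect the other coordinates. We solve for $(v,T,\theta)$ the equations stating that $R_{-\theta}\varphi_T$ preserves $v$ and the arguments of $a_1^+$ and $a_2^-$.

At $\epsilon=0$ the two phase equations are $\omega_1T-\theta=0$ and $\omega_2T+\theta=2\pi$. The map multiplies $a_k^\pm$ by $e^{-i(\omega_k\mp\omega_1)T_0}$ and the axial amplitudes by $e^{-i\Omega_kT_0}$. Since $0<\omega_k\le\omega_1$ and $0<\Omega_k<\omega_1+\omega_2$, Lemma 1 shows that no factor acting on $v$ equals $1$.

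The implicit function theorem therefore gives a solution, within $O(\epsilon^3)$ of the truncated one. The moduli of $a_1^+$ and $a_2^-$ return as well, because the conserved quantities $H_\epsilon$ and $L_Z$ determine them locally.

Since $Z_3$ vanishes to third order on the truncated orbit, the full and truncated monodromy matrices have the same expansion $\mathcal M_0+\epsilon^2\mathcal M_1+O(\epsilon^3)$. Here $\mathcal M_0$ is diagonalizable. Up to $o(\epsilon^2)$, the eigenvalues are thus determined by $\mathcal M_0$ and the compressions of $\mathcal M_1$ to its eigenspaces [17, Sec. II.5]. So the dominant multipliers of the full orbit form a complex conjugate pair, and

$$\lambda_1=\lambda_2=\epsilon^2\left(A\sqrt{J_1J_2}+o(1)\right).$$

We cancel the angular momentum of this orbit by a circular motion of the centre of mass. The total energy is continuous in $\epsilon$ and satisfies

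$$h-h_0=2\epsilon^2\left(\omega_1J_1+\omega_2J_2+\sqrt\alpha\,|J_1-J_2|+o(1)\right).$$

This proves (a).

*Upper bound.* Condition (8) implies $Z_3=0$. Take $\epsilon^2=h-h_0$, so that the whole level is bounded in the scaled variables. The matrix of the variational equations is then antisymmetric up to $O(\epsilon^2)$. No deviation vector can grow at a rate above $C\epsilon^2$, which proves (b). ∎

For $N=5$ and $\gamma=0.07$, formula (9) gives $c_*=1.36\times10^{-4}$. In the units of [2], this means

$$
\lambda_1=\lambda_2\simeq5.6\times10^{-5}\,(E-E_0)\qquad\text{as }E\to E_0 .
$$

If this law is extrapolated to $E=1.9$, it gives a Lyapunov time of about $2\times10^6$, longer than the SALI run of [2] at that energy.

Note also that SALI cannot detect these particular orbits. Two generic deviation vectors approach the unstable plane, on which the monodromy is conjugate to a rotation times a dilation. They therefore never align.

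## 5 Existence of weak chaos

Unstable orbits alone do not imply chaos, and the two-spin system is in fact integrable. We now add a third, short spin. Define

$$
\kappa_1=B_{12}+\tfrac12(D_1+D_2)-A_{12},\qquad \kappa_3=2A_{12},
$$

$$
\beta_1=A_{13}+A_{23},\qquad\beta_2=A_{13}-A_{23},\qquad\beta_3=B_{13}-B_{23}+\tfrac12(D_1-D_2),
$$

$$
\Theta=\frac{\kappa_1(\beta_1^2-\beta_2^2)+\kappa_3(\beta_3^2-\beta_2^2)}{\kappa_1\kappa_3(\kappa_1+\kappa_3)}.
$$

Our criterion for chaos is

$$
\kappa_1>0,\qquad\beta_1\beta_2\ne0,\qquad\Theta\notin\{1,9,25,\dots\}. \tag{10}
$$

Let $\mathcal E_\delta$ be the set of spin triples with

$$J_1=J_2=1,\qquad J_3=\delta,\qquad W_1+W_2+W_3=0,\qquad K=-A_{12},$$

taken modulo rotations about the $W$ axis. It is three-dimensional.

**Theorem 2.** *Let $N\ge4$. Assume (2), (10) and that $\nu_3$ is simple.*

*(a) For all small $\delta>0$, the flow of (6) on $\mathcal E_\delta$ has a hyperbolic periodic orbit with a transversal homoclinic orbit, and hence a Smale horseshoe.*

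*(b) Fix such a $\delta$ and assume $(\mathrm R_r)$, $r\ge4$. For all sufficiently small $h-h_0>0$, every binary word of length at most $(h-h_0)^{-(r-3)/4}$ is realized by an orbit of (1) with $H=h$, $L_Z=0$. That is, the spins of this orbit visit the two strips of the horseshoe in the prescribed order. Each symbol takes a time of order $(h-h_0)^{-1}$.*

*(c) For $N=5$, conditions (10) and $(\mathrm R_4)$ hold at $\gamma=0.07$, and for all but finitely many $\gamma\in(0,0.114]$. Outside a countable set of $\gamma$, part (b) applies with every $r$.*

### 5.1 The horseshoe of the spin system

*The limit $\delta=0$.* We use the frame that rotates with the mean $\psi$ of the azimuths of $S_1$ and $S_2$. As coordinates we take $w=(W_1-W_2)/2$, half the difference $\phi$ of the two azimuths, and the unit vector $s=S_3/\delta$ in this frame. Then $W_{1,2}=\pm w-\delta s_3/2$. For $|w|<1$, the equations are analytic in $\delta$ near $0$. Adding $\pi$ to $\phi$ and turning $s$ by $\pi$ about the $W$ axis gives the same reduced state.

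At $\delta=0$ we have $S_1=(x,y,w)$, $S_2=(x,-y,-w)$ and $\dot\psi=\frac12(D_2-D_1)w$. The equations become

$$
\dot x=\kappa_1yw,\qquad\dot y=-(\kappa_1+\kappa_3)xw,\qquad\dot w=\kappa_3xy, \tag{11}
$$

$$
\dot s=(\beta_1x,\beta_2y,\beta_3w)\times s. \tag{12}
$$

System (11) is an Euler top with saddles at $(0,\pm1,0)$, where the two modes have perpendicular linear polarizations. With $\tau=\sqrt{\kappa_1\kappa_3}\,t$, the saddles are joined by

$$
x=\sqrt{\frac{\kappa_1}{\kappa_1+\kappa_3}}\operatorname{sech}\tau,\qquad y=\tanh\tau,\qquad w=-\sqrt{\frac{\kappa_3}{\kappa_1+\kappa_3}}\operatorname{sech}\tau .
$$

*Scattering of the third spin.* Along this separatrix, (12) reads

$$\frac{ds}{d\tau}=\left(p\tanh\tau\;\mathbf e_y+q\operatorname{sech}\tau\;\mathbf e\right)\times s ,$$

where $\mathbf e$ is a fixed unit vector perpendicular to $\mathbf e_y$, and

$$
p=\frac{\beta_2}{\sqrt{\kappa_1\kappa_3}},\qquad q^2=\frac{\kappa_1\beta_1^2+\kappa_3\beta_3^2}{\kappa_1\kappa_3(\kappa_1+\kappa_3)},\qquad q^2-p^2=\Theta .
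$$

The component $s_2=s\cdot\mathbf e_y$ has limits $\mathbf n_\pm\cdot s(0)$ as $\tau\to\pm\infty$, where $\mathbf n_\pm$ are unit vectors. We need the angle between them. This is the Allen–Eberly problem [15, 16], whose solution we recall.

Represent $s$ by a spinor with quantization axis $\mathbf e_y$ and components $(\cosh\tau)^{-ip/2}f$ and $(\cosh\tau)^{ip/2}g$. Then

$$if'=\tfrac q2(\cosh\tau)^{-1+ip}g,\qquad ig'=\tfrac q2(\cosh\tau)^{-1-ip}f,$$

so that

$$f''+(1-ip)\tanh\tau\,f'+\tfrac14q^2\operatorname{sech}^2\tau\,f=0 .$$

The solution with $(f,g)\to(1,0)$ at $-\infty$ is

$$
f={}_2F_1\!\left(\frac{ip+\sqrt\Theta}2,\frac{ip-\sqrt\Theta}2;\frac{1+ip}2;\frac{1+\tanh\tau}2\right).
$$

Gauss's summation formula and the reflection formula for the gamma function now yield

$$
\frac{1+\mathbf n_+\cdot\mathbf n_-}2=|f(+\infty)|^2=\frac{\cos^2(\pi\sqrt\Theta/2)}{\cosh^2(\pi p/2)}. \tag{13}
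$$

By (10) this number is positive. It is less than one because $p\ne0$ and $\Theta>-p^2$. So the great circles $\mathbf n_+^\perp$ and $\mathbf n_-^\perp$ cross transversally.

*Small $\delta>0$.* For $\delta=0$, the spheres $\mathcal N_\pm=\{(0,\pm1,0)\}\times S^2$ are compact, normally hyperbolic invariant manifolds, on which the flow is isometric. Such manifolds persist under small smooth perturbations. They, their stable and unstable manifolds, and the projections along the stable and unstable fibres are $C^2$, jointly in the parameter [18].

The saddles are critical points of the two-spin energy, with value $-A_{12}$. On the perturbed spheres we therefore have

$$(K+A_{12})/\delta\to\pm\beta_2s_2\qquad\text{in }C^1 .$$

Thus $\mathcal E_\delta$ cuts each sphere in a closed curve $\Gamma_\pm$ near $s_2=0$. The vector field does not vanish there, so $\Gamma_\pm$ are periodic orbits, hyperbolic within $\mathcal E_\delta$.

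Consider the section $\phi=0$ near the midpoint of the separatrix. Since $\partial K/\partial w\ne0$ there, its intersection with $\mathcal E_\delta$ is a graph over the sphere of $s$. The unstable manifold of $\Gamma_-$ and the stable manifold of $\Gamma_+$ meet this graph in curves that converge in $C^1$ to $\mathbf n_-^\perp$ and $\mathbf n_+^\perp$. By (13), these curves cross transversally for small $\delta$.

Finally, $\Gamma_+$ and $\Gamma_-$ represent the same reduced orbit, so the connection is homoclinic. The Smale–Birkhoff theorem [19] completes the proof of (a). ∎

### 5.2 Return to the microplasma

We use the horseshoe in its standard geometric form. There is a cross-section containing a square $\mathcal Q=[-1,1]^2$, with two disjoint closed horizontal strips $\mathcal R_0,\mathcal R_1$. An iterate $\mathcal P$ of the return map is defined near the strips and has bounded flight time. It maps each strip into $(-1,1)\times\mathbb R$, sending one horizontal edge strictly above $\mathcal Q$ and the other strictly below.

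Take $\ell=3$ and $\epsilon^2=(h-h_0)/c$, with a fixed $c>2(\omega_1+\omega_2+\delta\omega_3)$. Lift a vertical segment crossing $\mathcal Q$ to an arc of initial conditions with $\eta=0$. These have $L_Z=0$ and energy below $h$. We put the missing energy into the axial motion of the centre of mass.

*Slow variation of the integrals.* The truncated normal form conserves $\eta$ and the $J_k$. Under (4), they therefore change at a rate $O(\epsilon^{r-1})$. For $t\le C\epsilon^{-(r+1)/2}$, this gives

$$
\eta+\sum_{k\le3}|J_k-J_k(0)|=O(\epsilon^{(r-3)/2}). \tag{14}
$$

Conservation of $L_Z$ gives $W_1+W_2+W_3=O(\eta^2)$.

To control $K$, let $K_\epsilon$ be the restriction of $Z_4+\epsilon Z_5+\dots+\epsilon^{r-4}Z_r$ to $\eta=0$. It commutes with $H_2$ and $Z_3$, and the $Z_j$ have no terms linear in the other modes. Hence $\dot K_\epsilon=O(\epsilon^2\eta^2+\epsilon^{r-1})$, and $K_\epsilon$ changes by $O(\epsilon^{(r-3)/2})$ over the same time. By Lemma 3 and (14), $K$ changes by $o(1)$.

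Throughout this time, then, the five functions defining $\mathcal E_\delta$ stay within $o(1)$ of their initial values, and

$$\frac{dS_k}{d(\epsilon^2t)}=\nabla_kK\times S_k+o(1)$$

uniformly.

*Realization of a word.* The five functions are independent along the flights issuing from $\mathcal R_0\cup\mathcal R_1$. Near this compact set, we project the spins smoothly onto $\mathcal E_\delta$. Suppose that the projection lies in $\mathcal R_i$ at some time. By Gronwall's inequality, it crosses the section one flight later within $o(1)$ of its image under $\mathcal P$. The crossing is transversal, so it depends continuously on the initial condition. The estimate is restarted at each crossing, and its errors do not accumulate.

Assume inductively that the $j$th crossing points of some subarc form a path in $\mathcal Q$ joining the bottom and the top. Let $i$ be the next symbol. The path contains a subpath in $\mathcal R_i$ joining its two horizontal edges. The next crossing points of this subpath lie in $(-1,1)\times\mathbb R$ and run from below $\mathcal Q$ to above it. They thus contain a path in $\mathcal Q$ joining the bottom and the top, and the induction continues.

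Each step takes a time of order $\epsilon^{-2}$, and the constant $C$ above is arbitrary. So any fixed multiple of $\epsilon^{-(r-3)/2}$ steps can be made, which proves (b). ∎

### 5.3 The case of five ions

At $\gamma=0.07$, the last table of Sec. 3.3 gives, in units of $10^{-3}$,

$$\kappa_1=6.13,\qquad\kappa_3=15.82,\qquad(\beta_1,\beta_2,\beta_3)=(65.7,\,-40.3,\,28.8).$$

Hence $\Theta\simeq1.8$. Even an error of $0.05$ in each entry of that table, well above the rounding error, leaves $1.3<\Theta<2.3$. Thus (10) holds, and $(\mathrm R_4)$ was checked in Sec. 3.3.

Now let $\alpha\ge3\nu_4$ be arbitrary. Then $(\omega_1+\omega_2)^2>65$, so the bracket in (5) for $G_{12}^+$ is below $0.365$. Since $D_1>0$ and $D_2\ge3g_{22}/(2\omega_1\omega_2)$,

$$2\kappa_1=D_1+D_2-4G_{12}^+>\frac3{2\omega_1\omega_2}(1.52-1.46)>0 .$$

The quantities $\alpha\kappa_i$ and $\alpha\beta_i$ are analytic algebraic functions on this half-line, with finite limits at infinity. The $\alpha\kappa_i$ stay away from zero, so $\Theta$ is bounded. Condition (10) can therefore fail only at the zeros of finitely many algebraic functions. None of these vanishes identically, as the case $\gamma=0.07$ shows. Since each $(\mathrm R_r)$ also fails only finitely often, (c) follows. ∎

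## 6 The melting thresholds

We now determine when the ions can change places. For $1\le k<N$, let

$$
h_k=\min\{V:\ z_1\le\dots\le z_k=z_{k+1}\le\dots\le z_N\},\qquad E_k=\gamma^{2/3}h_k .
$$

This is the quantity considered in [8], and $h_k=h_{N-k}$ by reflection. The minimization is not convex, so a numerical minimum supplies only an upper bound. Lemma 2 supplies a global lower bound.

Choose trial heights $y_1<\dots<y_k=y_{k+1}<\dots<y_N$, and in this section let $d_{ij}=|y_i-y_j|$. With a prime indicating that the pair $(k,k+1)$ is omitted, put

$$
U'={\sum_{i<j}}'\frac1{d_{ij}},\qquad F_i={\sum_{j\ne i}}'\frac{\operatorname{sgn}(i-j)}{d_{ij}^2},\qquad\sigma_i={\sum_{j\ne i}}'\frac1{d_{ij}^3},
$$

$$
\chi=2\sum_{j\ne k,k+1}\left[d_{kj}^{-1}-\left(d_{kj}^2+(4\alpha)^{-2/3}\right)^{-1/2}\right].
$$

**Theorem 3.** *(a) If $h<h_k$, the set of the $k$ lowest ions is constant along every orbit. If $h>h_k$, it changes infinitely often along a set of orbits of positive Liouville measure in the level $H=h$, $L_Z=0$.*

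*(b) If $\alpha\ge\frac{128}{27}\max_i\sigma_i$, then*

$$
2U'-\frac12\sum_iF_i^2+\frac32\left(\frac\alpha2-\frac{32}{27}\sigma_k\right)^{1/3}\le h_k\le U'+\frac12\sum_iy_i^2+\frac32\left(\frac\alpha2\right)^{1/3}-\chi . \tag{15}
$$

*(c) Let $\mathcal W_k$ be the minimum of $U'+\frac12\sum y_i^2$ over the trial heights. For fixed $N$, as $\gamma\to0$,*

$$
h_k=\frac32\left(\frac\alpha2\right)^{1/3}+\mathcal W_k+O(\alpha^{-2/3}),\qquad E_k=\frac34+\mathcal W_k\gamma^{2/3}+O(\gamma^2).
$$

*Proof.* (a) The set can change only when the $k$th and $(k+1)$th heights coincide, which requires $V\ge h_k$.

If $h>h_k$, perturb a minimizing configuration so that only these two heights coincide and still $V<h$. Give the ions purely axial velocities, with $\dot z_k\ne\dot z_{k+1}$ and total energy $h$. This is a regular point of $(H,L_Z)$, and all nearby orbits exchange the two ions.

The invariant measure $\delta(H-h)\delta(L_Z)$ has total mass proportional to $\int(h-V)_+^{(3N-3)/2}|\rho|^{-1}d\rho\,dz$, which is finite. By Poincaré recurrence, almost all of these orbits repeat the exchange infinitely often.

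(b) For the upper bound, place the ions at the trial heights. Put the pair on opposite sides of the axis, at distance $(4\alpha)^{-1/3}$ from it, and the other ions on the axis.

For the lower bound, apply (3) to every pair except $(k,k+1)$. The terms without $\rho$ are

$$2U'-\sum_iF_iz_i+\tfrac12\sum_iz_i^2\ \ge\ 2U'-\tfrac12\sum_iF_i^2 .$$

With $\xi=\rho_{k+1}-\rho_k$, the remaining terms are $|\xi|^{-1}+\mathcal T(\rho)$, where

$$\mathcal T(\rho)=\frac\alpha2\sum_i|\rho_i|^2-\frac{32}{27}{\sum_{i<j}}'\frac{|\rho_i-\rho_j|^2}{d_{ij}^3}.$$

This form is nonnegative, by the hypothesis on $\alpha$ and the inequality $|\rho_i-\rho_j|^2\le2|\rho_i|^2+2|\rho_j|^2$. Let $\hat\rho$ be obtained by replacing $\rho_k$ and $\rho_{k+1}$ by their mean. Since $d_{kj}=d_{k+1,j}$, the parallelogram identity gives

$$\mathcal T(\rho)=\mathcal T(\hat\rho)+\left(\frac\alpha4-\frac{16}{27}\sigma_k\right)|\xi|^2 .$$

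Dropping $\mathcal T(\hat\rho)$ and minimizing over $|\xi|$ proves (15).

(c) For the minimizing heights, $F_i=y_i$ and $\sum y_i^2=\sum F_iy_i=U'$. Both sides of (15) then equal $\mathcal W_k+\frac32(\alpha/2)^{1/3}+O(\alpha^{-2/3})$. ∎

Part (c) establishes, for every $N$ and up to $O(\alpha^{-2/3})$, the form of the barrier suggested by the simulations of [8].

For $N=5$ and $\gamma=0.07$, we take heights with zero sum and the gaps below. In both cases $\max_i\sigma_i<3.3$, so (15) applies.

| $k$ | gaps $y_{i+1}-y_i$ | $U'$ | $\sum F_i^2$ | $\sum y_i^2$ | $\sigma_k$ | $\chi$ | bounds on $h_k$ |
|---|---|---|---|---|---|---|---|
| 2 | 1.224, 0, 1.105, 0.952 | 6.2008 | 6.2023 | 6.1993 | 1.4014 | 0.0401 | 13.602, 13.662 |
| 1 | 0, 1.110, 0.848, 0.933 | 6.3276 | 6.3334 | 6.3218 | 0.9058 | 0.0259 | 13.826, 13.864 |

Multiplying by $\gamma^{2/3}=0.169850$, we obtain

$$
2.310<E_2=E_3<2.321,\qquad 2.348<E_1=E_4<2.355 . \tag{16}
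$$

The chain thus melts in two stages. Below $E_2$, every orbit keeps the order of the ions forever. Between $E_2$ and $E_1$, the three inner ions can change places while the end ions cannot. Above $E_1$, every adjacent pair can be exchanged. In particular, the strongly chaotic state found in [2] at $E=2.283$ is still an ordered chain for all time.

## 7 Conclusions

We have replaced the numerical window $2<E<2.5$ for the five-ion microplasma by two separate results, one on the onset of weak chaos and one on the loss of order.

First, exponential instability is present arbitrarily close to the crystal energy, for every $N\ge3$ and all but finitely many traps satisfying (2). It arises because axial symmetry keeps the two polarizations of each transverse mode in exact resonance. For five ions, the supremum of the Lyapunov exponent on a level is of exact order $E-E_0$, and the polarization dynamics contains a horseshoe on the same time scale.

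Second, reordering has sharp thresholds, bounded for every $N$ by (15). For the parameters of [2], each is located by (16) to within $0.011$.

Some questions remain open. We have not estimated how far above $E_0$ Theorems 1 and 2 extend, and we have verified criterion (10) only for $N=5$. The unstable orbits of Theorem 1 exist for all time, but the symbolic dynamics is transferred to the full system only for long finite times. We therefore claim neither positive topological entropy for (1) nor a chaotic set of positive measure. Finally, orbits in the horseshoe alternate between stays near a periodic orbit and sudden changes of polarization. Whether this mechanism produces the stair-like SALI curves of [2] could be tested by monitoring the vectors $S_k$ along those orbits.

## References

[1] P. Gaspard, Phys. Rev. E **68**, 056209 (2003).

[2] C. Antonopoulos, V. Basios and T. Bountis, *Weak chaos and the "melting transition" in a confined microplasma system*, arXiv:0911.4353.

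[3] C. Antonopoulos, T. Bountis and V. Basios, *Quasi-stationary chaotic states in multi-dimensional Hamiltonian systems*, arXiv:1009.3049.

[4] C. Marquet, F. Schmidt-Kaler and D. F. V. James, *Phonon-phonon interactions due to non-linear effects in a linear ion trap*, arXiv:quant-ph/0211079.

[5] X. R. Nie, C. F. Roos and D. F. V. James, Phys. Lett. A **373**, 422 (2009).

[6] W. Johnson and B. Ruzic, *Nonlinear coupling between motional modes in trapped ion quantum processors*, arXiv:2510.07590.

[7] B. V. Pashinsky and B. Blinov, *Onset of melting in finite ion crystals: the role of structural isomerization*, arXiv:2610.05624.

[8] L.-A. Rüffert, E. A. Dijck, L. Timm, J. R. Crespo López-Urrutia and T. E. Mehlstäubler, *Domain formation and structural stabilities in mixed-species Coulomb crystals induced by sympathetically cooled highly charged ions*, arXiv:2408.05049.

[9] M. P. Jacobson, C. Jung, H. S. Taylor and R. W. Field, J. Chem. Phys. **111**, 600 (1999).

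[10] J. J. Duistermaat, Ergodic Theory Dynam. Systems **4**, 553 (1984).

[11] P. A. Houle and C. L. Henley, *Classical mechanics of a three spin cluster*, arXiv:nlin/0207040.

[12] P. J. Holmes and J. E. Marsden, Indiana Univ. Math. J. **32**, 273 (1983).

[13] L. M. Lerman, Selecta Math. Soviet. **10**, 297 (1991).

[14] C. Grotta Ragazzo, Commun. Math. Phys. **166**, 255 (1994).

[15] L. Allen and J. H. Eberly, *Optical Resonance and Two-Level Atoms* (Wiley, 1975).

[16] F. T. Hioe, Phys. Rev. A **30**, 2100 (1984).

[17] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966).

[18] M. W. Hirsch, C. C. Pugh and M. Shub, *Invariant Manifolds*, Lecture Notes in Mathematics 583 (Springer, 1977).

[19] J. Moser, *Stable and Random Motions in Dynamical Systems* (Princeton University Press, 1973).
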